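\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\F{\mathbb{F}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cC{\mathcal{C}}
\def\Chat{\widehat{\mathcal{C}}_{\mathbb{Z}}}
\def\CZ{\mathcal{C}_{\mathbb{Z}}}
\def\gpl{g_{\mathrm{PL}}}
\def\rev{\mathrm{rev}}
\DeclareMathOperator{\hf}{HF}
\DeclareMathOperator{\cf}{CF}
\DeclareMathOperator{\cfk}{CFK}
\DeclareMathOperator{\hfhat}{\widehat{HF}}
\DeclareMathOperator{\cfhat}{\widehat{CF}}

\numberwithin{equation}{section}

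\title[Reversal, concordance homomorphisms and PL genus]{The knot Floer filtration of the reverse knot, concordance homomorphisms and PL genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A knot in a homology sphere and its reverse induce two filtrations on the Heegaard Floer homology of that sphere. Interpolating between them gives a one-parameter family of homology concordance homomorphisms. Each of them extends $\tau$, and their differences bound the genus of PL surfaces in homology balls. We compute them for knots in plumbed manifolds. We deduce that the stable PL genus is a norm on an infinite rank summand of the homology concordance group modulo knots in $S^3$, generated by knots in the boundary of one contractible manifold. We also classify the real-valued homomorphisms that are bounded by $\nu^+$. They are the integrals of $\Upsilon$ and are determined by torus knots, so none of them, other than zero, bounds the PL genus.
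\end{abstract}

\maketitle

\section{Introduction}

Let $\Chat$ be the group of pairs $(Y,K)$ up to homology concordance, where $K$ is an oriented knot in an integer homology sphere $Y$ that bounds a homology ball. Let $\CZ\subset\Chat$ be the image of the smooth concordance group $\cC$. The \emph{PL genus} $\gpl(Y,K)$ is the least genus of an oriented PL surface bounded by $K$ in a homology ball bounded by $Y$. The surface need not be locally flat, so $\gpl$ is a subadditive function on $\Chat/\CZ$.

In \cite{Akbulut} Akbulut finds a knot in the boundary of a contractible manifold that bounds no PL disk in that manifold, and in \cite{Levine} Levine shows that $\Chat/\CZ\neq0$. Later work relies on surgery formulas for the meridian of a knot \cite{Hedden,HKL,HL} and for its cables. The latter are due to Truong \cite{Truong} for large surgeries and to Zhou \cite{Zhou} in general. In \cite{HLL} Hom, Levine and Lidman prove that $\Chat/\CZ$ is infinitely generated, and in \cite{DHST} Dai, Hom, Stoffregen and Truong split off a copy of $\Z^\infty$. In \cite{HSZ} Hom, Stoffregen and Zhou use cables of the meridian, in a sequence of manifolds of the form $M_n\#-M_n$, to show that $\gpl$ is unbounded.

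The slice genus of a knot in $S^3$ is bounded below by homomorphisms such as $\tau$ and $\Upsilon$, and these control its growth under connected sum. To our knowledge no homomorphism was known to bound the PL genus. We construct such homomorphisms by comparing the filtrations that $K$ and its reverse $K^{\rev}$ induce on $\hfhat(Y)$. The two filtrations are abstractly isomorphic, and the new information lies in their relative position.

\begin{theorem}\label{thm:main}
To each oriented knot $K$ in an integer homology sphere $Y$ and each $r\in[0,1]$ one can associate a real number $\tau_r(Y,K)$ so that the following hold.
\begin{enumerate}
\item $\tau_r(Y_1\#Y_2,K_1\#K_2)=\tau_r(Y_1,K_1)+\tau_r(Y_2,K_2)$.
\item If $K_0$ and $K_1$ cobound a smooth connected oriented surface of genus $g$ in a rational homology cobordism from $Y_0$ to $Y_1$, then
\[|\tau_r(Y_1,K_1)-\tau_r(Y_0,K_0)|\le g.\]
\item $\tau_r(S^3,K)=\tau(K)$, and $\tau_r$ vanishes on the unknot in every $Y$.
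\item The function $r\mapsto\tau_r(Y,K)$ is continuous, piecewise linear and invariant under $r\mapsto1-r$. Its singular points are rational. At a singular point with denominator $m$ the slope changes by a multiple of $m$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:pl}
Each $\tau_r-\tau_{r'}$ is a homomorphism $\Chat/\CZ\to\R$, and
\[|\tau_r(Y,K)-\tau_{r'}(Y,K)|\le 2\gpl(Y,K).\]
\end{corollary}

The endpoint $\tau_0$ is the invariant $\tau$ of \cite{HLL}. For $0<r<1$, the invariant $\tau_r$ is not determined by the local equivalence class of the knot Floer complex. For example, the meridian of the right-handed trefoil, viewed in the $(-1)$--surgery, has a locally trivial complex, so $\Upsilon$, $\varepsilon$ and the homomorphisms of \cite{DHST} all vanish on it. Nevertheless it has $\tau_r=\min\{r,1-r\}$; see Example~\ref{ex:237}.

Our main application concerns the Brieskorn sphere $\Sigma(2,3,13)$, which bounds a contractible manifold \cite{AK}.

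\begin{theorem}\label{thm:summand}
For every rational number $\rho=a/m\in(0,\frac12)$, written in lowest terms, there is a knot $K_\rho\subset\Sigma(2,3,13)$ with
\[\tau_r(K_\rho)-\tau_0(K_\rho)=m\cdot\min\{r,\rho,1-r\}.\]
In particular $\gpl(K_\rho)\ge a/2$. The knots $K_\rho$ form a basis of a free direct summand of $\Chat/\CZ$, and the stable PL genus $\lim_{n\to\infty}\gpl(nx)/n$ is a norm on this summand. For every $k$, the group $\Chat/\CZ$ with the PL genus metric contains a bi-Lipschitz copy of $\Z^k$.
\end{theorem}

One may ask whether homomorphisms like these could have been obtained from the correction terms of large surgery. The genus bound given by those correction terms is the invariant $\nu^+$ of Hom and Wu \cite{HW}. We answer the question by finding all the homomorphisms that $\nu^+$ controls. For $t\in(0,1]$ put
\[\upsilon_x(t)=-\Upsilon_x(t)/t,\]
where $\Upsilon$ is the invariant of Ozsv\'ath, Stipsicz and Szab\'o \cite{OSS}, extended to $\Chat$ in \cite{HLL}. Define $\upsilon_x(0)$ by continuity.

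\begin{theorem}\label{thm:class}
Let $f$ be a homomorphism from $\cC$ or from $\Chat$ to $\R$.
\begin{enumerate}
\item There is a constant $c$ with $|f(x)|\le c\max\{\nu^+(x),\nu^+(-x)\}$ for all $x$ if and only if
\begin{equation}\label{eq:int}
f(x)=\int_{[0,1]}\upsilon_x(t)\,d\lambda(t)
\end{equation}
for a finite signed Borel measure $\lambda$.
\item We have $f(x)\le0$ whenever $\nu^+(x)=0$ if and only if \eqref{eq:int} holds for a finite nonnegative measure $\lambda$.
\end{enumerate}
In either case $\lambda$, and hence $f$, is determined by the numbers $f(T_{n,n+1})$.
\end{theorem}

The condition in (2) says that $f$ is monotone with respect to local maps of knot Floer complexes. The last sentence of the theorem has the following immediate consequence.

\begin{corollary}\label{cor:rigid}
Among the homomorphisms satisfying (1) or (2), the only one on $\cC$ that agrees with $\tau$ on torus knots is $\tau$, and the only one on $\Chat$ that vanishes on $\CZ$ is zero.
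\end{corollary}

We do not classify the homomorphisms that are bounded by the genus itself, and we do not know whether Corollary~\ref{cor:pl} is sharp for the knots $K_\rho$.

\section{The filtrations induced by a knot and its reverse}
\label{sec:def}

In this section we define $\tau_r$ and prove Theorem~\ref{thm:main}. Coefficients are in $\F=\Z/2\Z$, and all three-manifolds are integer homology spheres. Gradings are normalized so that $\hf^-(S^3)=\F[U]$ is generated in grading zero. Thus $\cfhat=\cf^-/U$, and $d(Y)$ is the top grading of a nontorsion class in $\hf^-(Y)$.

Place the basepoint $w$ on $K$. By naturality \cite{JTZ}, the vector space $\hfhat(Y)$ depends only on $(Y,w)$. A doubly pointed diagram for $K$ gives the Alexander filtration on $\cfhat(Y)$ \cite{HFK}. Let $\cF_a\subset\hfhat(Y)$ be the image of the homology of the subcomplex of Alexander grading at most $a$. Let $\cF'_b\subset\hfhat(Y)$ be defined in the same way from $K^{\rev}$, with the same basepoint $w$. Both are finite increasing filtrations by graded subspaces.

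We use two facts about these filtrations. The first is the relative adjunction inequality of Hedden and Raoux.

\begin{theorem}[\cite{HR}]\label{thm:adj}
Let $W$ be a cobordism from $Y_0$ to $Y_1$ with a spin$^c$ structure $\mathfrak t$. Let $\Sigma\subset W$ be a connected oriented surface of genus $g$ from $K_0$ to $K_1$, and let $[\Sigma]\in H_2(W)$ be its class after capping off with Seifert surfaces. Then $\widehat F_{W,\mathfrak t}$ maps $\cF_a$ into $\cF_{a+h}$, where
\[h=g-\tfrac12\big(\langle c_1(\mathfrak t),[\Sigma]\rangle+[\Sigma]^2\big).\]
\end{theorem}

We take the path between the basepoints to lie on $\Sigma$. The map $\widehat F_{W,\mathfrak t}$ does not involve the orientation of $\Sigma$. So the same map satisfies the same statement for $\cF'$, with $[\Sigma]$ replaced by $-[\Sigma]$.

The second fact is that one K\"unneth isomorphism serves for both orientations.

\begin{lemma}\label{lem:kunneth}
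There is a graded homotopy equivalence
\[\cf^-(Y_1)\otimes_{\F[U]}\cf^-(Y_2)\to\cf^-(Y_1\#Y_2)\]
whose induced map on $\hfhat$ carries the tensor product of the filtrations $\cF$ of $K_1$ and $K_2$ onto the filtration $\cF$ of $K_1\#K_2$, and does the same for $\cF'$.
\end{lemma}

\begin{proof}
Let $W$ be the one-handle cobordism from $Y_1\sqcup Y_2$ to $Y_1\#Y_2$. It contains the standard pair of pants $\Sigma$ from $K_1\sqcup K_2$ to $K_1\#K_2$. Divide $\Sigma$ into two hexagons, one containing the $w$ basepoints and one containing the $z$ basepoints. Zemke \cite{Zsum} shows that this decorated cobordism induces a graded homotopy equivalence of knot Floer complexes over $\F[U,V]$. He also shows that setting $V=1$ gives the graph cobordism map of $(W,\Gamma)$ on $\cf^-$, where $\Gamma$ is a tripod joining the $w$ basepoints inside their hexagon. This is the required equivalence.

Setting also $U=0$ gives a filtered homotopy equivalence. Over a field, the filtration on the homology of a tensor product of filtered complexes is the tensor product filtration. This proves the claim for $\cF$.

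Now reverse the orientation of $\Sigma$ and keep the decoration. The same argument applies to the reversed knots. The pair $(W,\Gamma)$ is unchanged, except for the cyclic order at the trivalent vertex. The graph cobordism map on $\hfhat$ does not depend on cyclic orders \cite{Zhat}. Hence the two constructions induce the same map on $\hfhat$.
\end{proof}

We interpolate between $\cF$ and $\cF'$ in the way that $\Upsilon$ interpolates between the two filtrations of $\cfk^\infty$ \cite{OSS,Liv}. For $r\in[0,1]$ and $s\in\R$ set
\[\cF^r_s=\sum_{(1-r)a+rb\le s}\cF_a\cap\cF'_b.\]
Two finite filtrations of a vector space always have a common splitting. So there is a homogeneous basis $\{e\}$ of $\hfhat(Y)$, with integers $a(e)$ and $b(e)$, such that $\cF_a$ is spanned by the $e$ with $a(e)\le a$ and $\cF'_b$ is spanned by the $e$ with $b(e)\le b$. We call this a \emph{splitting basis}. Then $\cF^r_s$ is spanned by the $e$ whose \emph{level} $(1-r)a(e)+rb(e)$ is at most $s$.

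\begin{definition}
Let $\cG(Y)\subset\hfhat(Y)$ be the image of the set of nontorsion classes in $\hf^-(Y)$ of grading $d(Y)$. Define
\[\tau_r(Y,K)=\min\{s\mid \cF^r_s\cap\cG(Y)\neq\emptyset\}.\]
\end{definition}

In terms of a splitting basis,
\begin{equation}\label{eq:minmax}
\tau_r(Y,K)=\min_{x\in\cG(Y)}\ \max_{e\in\operatorname{supp}x}\big((1-r)a(e)+rb(e)\big).
\end{equation}

We also need a dual description. Give $\F[U]$ a generator in grading $d(Y)$. Let $\cG^*(Y)$ be the set of functionals on $\hfhat(Y)$ induced by graded $\F[U]$--linear chain maps $\cf^-(Y)\to\F[U]$ that become quasi-isomorphisms when $U$ is inverted.

\begin{lemma}\label{lem:dual}
Every element of $\cG^*(Y)$ takes the value $1$ on all of $\cG(Y)$. Some element of $\cG^*(Y)$ vanishes on $\cF^r_s$ for every $s<\tau_r(Y,K)$.
\end{lemma}

\begin{proof}
Up to homotopy, $\cf^-(Y)$ has a homogeneous basis $x_0,p_1,q_1,\dots,p_l,q_l$ with $\partial x_0=0$ and $\partial p_i=U^{n_i}q_i$, where $n_i\ge1$. This basis descends to a basis of $\hfhat(Y)$. Let $B$ be the span of those $q_i$ that have grading $d(Y)$. Then $\cG(Y)=x_0+B$.

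A chain map to $\F[U]$ kills each $q_i$ and is arbitrary on $x_0$ and the $p_i$. So $\cG^*(Y)$ consists of the functionals that are supported in grading $d(Y)$, vanish on $B$, and send $x_0$ to $1$. This gives the first claim.

Let $L$ be the union of the $\cF^r_s$ with $s<\tau_r(Y,K)$. It is a graded subspace that misses $x_0+B$, so $x_0\notin L+B$. The second claim follows.
\end{proof}

We now prove the four parts of Theorem~\ref{thm:main}.

\begin{proof}[Proof of (1)]
Identify $\hfhat(Y_1\#Y_2)$ with $\hfhat(Y_1)\otimes\hfhat(Y_2)$ by Lemma~\ref{lem:kunneth}. The product of two splitting bases is a splitting basis, and levels add. The identification comes from $\cf^-$, so
\[\cG(Y_1)\otimes\cG(Y_2)\subset\cG(Y_1\#Y_2),\qquad \cG^*(Y_1)\otimes\cG^*(Y_2)\subset\cG^*(Y_1\#Y_2).\]
Write $s_i=\tau_r(Y_i,K_i)$. The first inclusion shows that $\tau_r$ of the connected sum is at most $s_1+s_2$.

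By Lemma~\ref{lem:dual}, choose $\phi_i\in\cG^*(Y_i)$ vanishing on all basis elements of level less than $s_i$. Then $\phi_1\otimes\phi_2$ vanishes on $\cF^r_s$ for $s<s_1+s_2$, and it equals $1$ on $\cG(Y_1\#Y_2)$. This gives the opposite inequality.
\end{proof}

\begin{proof}[Proof of (2)]
Choose any spin$^c$ structure $\mathfrak t$ on the rational homology cobordism $W$. The induced map preserves the grading and is an isomorphism on $\hf^\infty$, and $d(Y_0)=d(Y_1)$ \cite{OSabs}. Hence $\widehat F_{W,\mathfrak t}$ maps $\cG(Y_0)$ into $\cG(Y_1)$.

The class of the surface is torsion. By Theorem~\ref{thm:adj}, applied with both orientations, $\widehat F_{W,\mathfrak t}$ maps $\cF_a\cap\cF'_b$ into $\cF_{a+g}\cap\cF'_{b+g}$. It therefore maps $\cF^r_s$ into $\cF^r_{s+g}$. So $\tau_r(Y_1,K_1)\le\tau_r(Y_0,K_0)+g$. Turning the cobordism around gives the other inequality.
\end{proof}

\begin{proof}[Proof of (3)]
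The generator $e$ of $\hfhat(S^3)$ has $a(e)=\tau(K)$ and $b(e)=\tau(K^{\rev})=\tau(K)$. For the unknot in any $Y$, both filtrations are concentrated in level zero.
\end{proof}

\begin{proof}[Proof of (4)]
By \eqref{eq:minmax} the function is continuous and has finitely many linear pieces, each with integer slope and integer constant term. Suppose that the slope changes by $\Delta\neq0$ at $\rho$. Then the constant term changes by $-\rho\Delta$, which must be an integer. So $\rho$ is rational and its denominator divides $\Delta$.

If $(\Sigma,\boldsymbol\alpha,\boldsymbol\beta,w,z)$ is a diagram for $K$, then $(-\Sigma,\boldsymbol\beta,\boldsymbol\alpha,w,z)$ is a diagram for $K^{\rev}$ with the same filtered complex. Hence the conjugation automorphism of $\hfhat(Y)$ carries $\cF$ to $\cF'$. Applying this to $K^{\rev}$ shows that it also carries $\cF'$ to $\cF$. It preserves $\cG(Y)$ because it is defined on $\cf^-$. So $\tau_r=\tau_{1-r}$.
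\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:pl}]
The first statement follows from (1), (2) and (3). Suppose that $K$ bounds a PL surface of genus $g$ in a homology ball. Remove a regular neighborhood of an arc on the surface that contains all the singular points. What remains is a smooth genus $g$ surface, in a homology cobordism, from some knot $J\subset S^3$ to $K$. By (2) and (3), $|\tau_r(Y,K)-\tau(J)|\le g$ for every $r$.
\end{proof}

\section{Meridians and cables in plumbed homology spheres}
\label{sec:plumb}

The knot Floer complex of $K$ determines the dimensions of the spaces $\cF_a$ and $\cF'_b$, but not how they meet. In this section we find a common splitting by using a four-manifold. Theorem~\ref{thm:adj} bounds both levels of each of its relative invariants, and a dimension count shows that the bounds are sharp.

Let $G$ be a negative definite unimodular plumbing tree with $|G|$ vertices. Assume that $G$ is obtained by blow-ups from a tree with at most one bad vertex, that is, at most one vertex whose valence exceeds the absolute value of its weight. Let $X$ be the plumbed four-manifold and $Y=\partial X$. We identify $H_2(X)$, $H_2(X,Y)$ and $H^2(X)$. Let $K\subset Y$ be the boundary of a fiber disk at one vertex, and let $\delta$ be the class of this disk. For a characteristic vector $k$ set
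\[\omega(k)=\frac{k^2+|G|}4,\qquad \omega'(k)=\omega(k+2\delta),\qquad A(k)=\frac{\omega(k)-\omega'(k)}2=-\frac{\delta^2+k\cdot\delta}2.\]
Let $\alpha_k\in\hfhat(Y)$ be the image of the generator of $\hfhat(S^3)$ under the map induced by $(X\setminus B^4,k)$. It has grading $\omega(k)$.

Consider the vectors $k$ that maximize $\omega$. Join two of them by an edge if they differ by twice a vertex of $G$. We call the connected components of this graph \emph{plateaus}.

We recall two results. The first is due to Ozsv\'ath and Szab\'o \cite{OSplumb}, together with the blow-up formula \cite{OS4}. We have $d(Y)=\max\omega$. The relative invariants of $X$ are nontorsion and generate $\hf^-(Y)$ over $\F[U]$. Two vectors in the same plateau have the same relative invariant. Write $d=d(Y)$. Since $\hf^-_{d+1}(Y)=0$, the map $\hf^-_d(Y)\to\hfhat_d(Y)$ is onto. So each plateau $P$ gives a class $\alpha_P\in\cG(Y)$, and these classes span $\hfhat_d(Y)$.

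The second is the theorem of Borodzik, Liu and Zemke \cite{BLZ} that the knot Floer complex of $K$ over $\F[U,V]$ is homotopy equivalent to the knot lattice complex of \cite{OSSlattice}. The generators of this complex are the cubes $[k,E]$, where $E$ is a set of vertices of $G$. The corners of $[k,E]$ are the vectors $k+2\sum_{v\in E'}v$ with $E'\subset E$. Each of $\omega$ and $\omega'$ extends to cubes by taking the minimum over the corners. A cube has Maslov grading $\omega+|E|$ and Alexander grading $(\omega-\omega')/2$. Its differential is the sum of its codimension one faces, with the powers of $U$ and $V$ dictated by the gradings. In the hat version, only the faces with the same value of $\omega$ appear.

\begin{proposition}\label{prop:plumb}
For a plateau $P$ put $a(P)=\min_{k\in P}A(k)$ and $b(P)=\min_{k\in P}A(-k)$. The classes $\alpha_P$ form a splitting basis of $\hfhat_d(Y)$ with these levels, and
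\[\tau_r(Y,K)=\min_P\big((1-r)a(P)+rb(P)\big).\]
\end{proposition}

\begin{proof}
The differential of the hat lattice complex lowers $|E|$ by one. So its homology, together with its filtration, splits according to $|E|$. In Maslov grading $d$, the summand with $|E|=0$ has one basis element for each plateau. Hence $\dim\hfhat_d(Y)$ is at least the number of plateaus. Since the $\alpha_P$ span $\hfhat_d(Y)$, they form a basis, and the other summands vanish in grading $d$. Reading off the filtration on the summand with $|E|=0$ gives
\begin{equation}\label{eq:count}
\dim\big(\cF_s\cap\hfhat_d(Y)\big)=\#\{P\mid a(P)\le s\}.
\end{equation}

Puncture the fiber disk to get an annulus from the unknot in $S^3$ to $K$. Theorem~\ref{thm:adj} gives $\alpha_k\in\cF_{A(k)}$, and so $\alpha_P\in\cF_{a(P)}$. By \eqref{eq:count}, the classes $\alpha_P$ with $a(P)\le s$ span $\cF_s\cap\hfhat_d(Y)$.

The reverse knot bounds the same disk with the opposite orientation, so $\alpha_P\in\cF'_{b(P)}$. By conjugation, $\cF'_s$ and $\cF_s$ have the same dimension in each grading. The involution $k\mapsto-k$ permutes the plateaus and exchanges $a$ with $b$. So \eqref{eq:count} holds for $\cF'$ and $b$, and the $\alpha_P$ split $\cF'$ as well.

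Finally, every $\alpha_P$ lies in $\cG(Y)$, and every element of $\cG(Y)$ is a nonempty sum of classes $\alpha_P$. The formula now follows from \eqref{eq:minmax}.
\end{proof}

We apply this to $\Sigma(2,3,13)$, the result of $(-1/2)$--surgery on the right-handed trefoil. It bounds the star-shaped plumbing $G_0$ with central weight $-1$ and legs $(-2)$, $(-3)$ and $(-7,-2)$. Only the central vertex is bad. In an orthogonal basis with $e_i^2=-1$, the five vertices are
\[e_1,\qquad e_2-e_1,\qquad e_3-e_2-e_1,\qquad u=e_4-2e_3-e_2-e_1,\qquad u'=e_5-e_4.\]
The first three can be blown down in turn, and $e_1,e_2,e_3$ are the corresponding exceptional classes. Deleting $u'$ gives the plumbing for $\Sigma(2,3,7)$. For $Y=\Sigma(2,3,6n+1)$ we have $d(Y)=0$ and $\dim\hfhat_0(Y)=n+1$ \cite{OSabs}.

\begin{example}\label{ex:237}
Let $M=\Sigma(2,3,7)$, the $(-1)$--surgery on the right-handed trefoil, and let $\mu\subset M$ be the meridian of the trefoil. It bounds the fiber disk at $u$, so $\delta\cdot e_4=1$ and $\delta\cdot e_i=0$ for $i\le3$.

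The vectors that maximize $\omega$ are $\pm e_1\pm e_2\pm e_3\pm e_4$. By the blow-up formula, $\alpha_k$ depends only on the last sign. Since $\dim\hfhat_0(M)=2$, there are two plateaus, one for each sign. Their levels $(a,b)$ are $(0,1)$ and $(1,0)$, so
\[\tau_r(M,\mu)=\min\{r,1-r\}.\]
Let $x\in\Chat$ be the sum of $(M,\mu)$ and the unknot in $-M$. The knot $\mu$ has Seifert genus one, so Corollary~\ref{cor:pl} gives $n/4\le\gpl(nx)\le n$.

On the other hand, the knot Floer complex of $\mu$ is locally trivial. The vector $k=e_1+e_2+e_3+e_4$ has $\omega=\omega'=0$, so it defines a local map from $\F[U,V]$ to the lattice complex. A local map in the other direction sends each vector $k$ to $U^{-\omega(k)/2}V^{-\omega'(k)/2}$ and all higher cubes to zero.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:summand}]
Write $\rho=a/m$ and $m=2a+b$, so that $a$ and $b$ are coprime positive integers. Near the intersection point of the spheres $u$ and $u'$, choose complex coordinates with $u=\{y=0\}$ and $u'=\{x=0\}$. The curve $x^a=y^b$ has intersection number $a$ with $u$ and $b$ with $u'$.

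Blow up this point, and continue to blow up intersection points of spheres according to the Euclidean algorithm, until the strict transform of the curve is a fiber disk of the last exceptional sphere. We obtain a tree $G$ with boundary $\Sigma(2,3,13)$. Let $K_\rho$ be the boundary of this fiber disk. It is a cable of the singular fiber of order $13$.

Extend $e_1,\dots,e_5$ to an orthogonal basis by the new exceptional classes, and put $\delta_i=\delta\cdot e_i$. Then
\[\delta_1=\delta_2=\delta_3=0,\qquad\delta_4=a,\qquad\delta_5=a+b.\]
For $i>5$, the number $\delta_i$ is a multiplicity of the curve, so it is nonnegative. The vectors that maximize $\omega$ are $k_S=\sum_{i\notin S}e_i-\sum_{i\in S}e_i$, where $S$ is any set of indices. We have
\[A(k_S)=c+\sum_{i\in S}\delta_i,\qquad A(-k_S)=c+\sum_{i\notin S}\delta_i,\qquad\text{where } c=\sum_i\binom{\delta_i}2.\]

By the blow-up formula, $\alpha_{k_S}$ depends only on $S\cap\{4,5\}$. In $G_0$ the vectors $k_{\{4\}}$ and $k_{\{5\}}$ differ by $2u'$, so they give the same class. Thus $\alpha_{k_S}$ depends only on the cardinality of $S\cap\{4,5\}$. Since $\dim\hfhat_0=3$, Proposition~\ref{prop:plumb} shows that there is exactly one plateau for each of the cardinalities $0$, $1$ and $2$. Their levels are
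\[(c,\,c+m),\qquad(c+a,\,c+a),\qquad(c+m,\,c).\]
Therefore $\tau_r(K_\rho)=c+\min\{mr,\,a,\,m(1-r)\}$. This is the stated formula. Comparing $r=0$ with $r=\frac12$ gives $\gpl(K_\rho)\ge a/2$.

Let $\Delta_\rho(x)$ be the change in the slope of $\tau_r(x)$ at $r=\rho$, divided by $-m$. By Theorem~\ref{thm:main}, the $\Delta_\rho$ together define a homomorphism
\[\Chat/\CZ\longrightarrow\bigoplus_{\rho\in\Q\cap(0,1/2)}\Z.\]
It sends the knots $K_\rho$ to the standard basis. So they form a basis of a free direct summand.

Finally, fix distinct $\rho_1,\dots,\rho_k$. For $\mathbf n\in\R^k$ let $N(\mathbf n)$ be the difference between the maximum and the minimum of $r\mapsto\sum_in_i\tau_r(K_{\rho_i})$. This function is singular at $\rho_i$ whenever $n_i\ne0$, so $N$ is a norm on $\R^k$. For $\mathbf n\in\Z^k$, Corollary~\ref{cor:pl} and subadditivity give
\[\tfrac12N(\mathbf n)\le\gpl\Big(\sum_in_iK_{\rho_i}\Big)\le\sum_i|n_i|\,\gpl(K_{\rho_i}).\]
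Both bounds are homogeneous, and the remaining claims follow.
\end{proof}

\section{Homomorphisms bounded by the correction terms of large surgery}
\label{sec:class}

In this section we prove Theorem~\ref{thm:class}. Let $x=(Y,K)$ represent an element of $\cC$ or $\Chat$, so that $d(Y)=0$. Let $C=\cfk^\infty(Y,K)$, with its two filtrations $i$ and $j$. A \emph{generating cycle} is a cycle that represents the nonzero element of $H_0(C)\cong\F$.

By the large surgery formula \cite{HFK}, $\nu^+(x)$ is the least integer $s\ge0$ such that $C\{i\le0,\,j\le s\}$ contains a generating cycle. For $t\in[0,2]$ and a chain $z$, let $\ell_t(z)$ be the largest value of $(1-\frac t2)i+\frac t2j$ on a term of $z$. Following \cite{Liv}, $-\Upsilon_x(t)/2$ is the minimum of $\ell_t$ over all generating cycles.

The function $\Upsilon_x$ is piecewise linear, additive in $x$ and invariant under $t\mapsto2-t$, and $\Upsilon_x(0)=0$ \cite{OSS,HLL}. So $x\mapsto\upsilon_x$ is a homomorphism to the space of continuous functions on $[0,1]$. The definitions give
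\begin{equation}\label{eq:easy}
\upsilon_x(t)\le\nu^+(x).
\end{equation}
The next lemma is an asymptotic converse. The chains $w_k$ in its proof are of the kind used by Kim and Livingston \cite{KL} to define secondary $\Upsilon$ invariants.

\begin{lemma}\label{lem:glue}
Let $\sigma=\max\{0,\max\upsilon_x\}$. There is a constant $c_x$ such that $\nu^+(nx)\le n\sigma+c_x$ for all $n\ge1$. If $\max\upsilon_x<0$, then $\nu^+(nx)=0$ for all large $n$.
\end{lemma}

\begin{proof}
The part of $C$ in grading zero is finite. So there are numbers $0=t_0<\dots<t_l=2$ and generating cycles $z_1,\dots,z_l$ such that $\ell_t(z_k)=-\Upsilon_x(t)/2$ for $t\in[t_{k-1},t_k]$. In particular $z_1$ lies in $\{i\le0\}$ and $z_l$ lies in $\{j\le0\}$.

For $1\le k<l$ choose $w_k$ with $\partial w_k=z_k+z_{k+1}$. In the complex $C^{\otimes n}$ of $nx$ set
\[y_k=\sum_{p=0}^{n-1}z_k^{\otimes p}\otimes w_k\otimes z_{k+1}^{\otimes(n-1-p)}.\]
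Then $\partial y_k=z_k^{\otimes n}+z_{k+1}^{\otimes n}$, and
\begin{equation}\label{eq:level}
\ell_{t_k}(y_k)\le-\tfrac{n-1}2\,\Upsilon_x(t_k)+\ell_{t_k}(w_k).
\end{equation}

Suppose that $s\ge0$ is an integer with $\ell_{t_k}(y_k)\le st_k/2$ for $1\le k<l$. Then every term of $y=\sum_ky_k$ has $i\le0$ or $j\le s$. Write $y=y'+y''$, with $y'$ in $\{i\le0\}$ and $y''$ in $\{j\le s\}$. Since $\partial y=z_1^{\otimes n}+z_l^{\otimes n}$, we have
\[z_1^{\otimes n}+\partial y'=z_l^{\otimes n}+\partial y''.\]
This generating cycle lies in both $\{i\le0\}$ and $\{j\le s\}$. Hence $\nu^+(nx)\le s$.

By symmetry, $-\Upsilon_x(t)\le\sigma t$ on all of $[0,2]$. The numbers $t_k>0$ and the chains $w_k$ do not depend on $n$. So \eqref{eq:level} allows us to take $s\le n\sigma+c_x$ for a constant $c_x$. If $\max\upsilon_x<0$, then $\Upsilon_x(t_k)>0$ for $1\le k<l$, and we may take $s=0$ once $n$ is large.
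\end{proof}

\begin{lemma}\label{lem:torus}
A finite signed measure $\lambda$ on $[0,1]$ that annihilates $\upsilon_{T_{n,n+1}}$ for every $n\ge1$ is zero.
\end{lemma}

\begin{proof}
Use the coordinate $\xi=t/2\in[0,\frac12]$. Let $B(y)=\{y\}(1-\{y\})$, where $\{y\}$ is the fractional part of $y$. Put $b_n(\xi)=B(n\xi)/\xi$ and $b_n(0)=n$, so that $0\le b_n\le n$. By \cite{OSS},
\[\Upsilon_{T_{n,n+1}}(t)=-p(p+1)-\tfrac12n(n-1-2p)t\qquad\text{for } t\in\big[\tfrac{2p}n,\tfrac{2p+2}n\big].\]
This can be rewritten as
\[2\upsilon_{T_{n,n+1}}=n^2(1-\xi)-b_n(\xi).\]
Integrate, divide by $n^2$, and let $n\to\infty$. We find that $\lambda$ annihilates $1-\xi$, and hence every $b_n$. The functions $b_n/n$ converge boundedly to the indicator function of $\{0\}$, so $\lambda$ has no atom at $0$.

We have the Fourier expansion $B(y)=\sum_{k\ge1}(1-\cos2\pi ky)/(\pi^2k^2)$, whose terms are nonnegative. Set
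\[\gamma_m=\int_{(0,1/2]}\frac{1-\cos2\pi m\xi}{\pi^2m^2\xi}\,d\lambda.\]
Then $\sum_m|\gamma_m|\le\int b_1\,d|\lambda|<\infty$, and for every $n$
\[\sum_{k\ge1}\gamma_{nk}=n^{-2}\int b_n\,d\lambda=0.\]

A classical sieve argument now shows that each $\gamma_n$ vanishes. By inclusion--exclusion, the sum of $\gamma_{nk}$ over those $k$ with no prime factor below $N$ is zero. Letting $N\to\infty$ and using absolute convergence leaves $\gamma_n=0$.

The quotients $(1-\cos2\pi m\xi)/(1-\cos2\pi\xi)$ span the polynomials in $\cos2\pi\xi$, and these are dense in the continuous functions on $[0,\frac12]$. So the measure $\xi^{-1}(1-\cos2\pi\xi)\,\lambda$ vanishes. Its density is positive on $(0,\frac12]$, so $\lambda=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
In both parts, the ``if'' direction follows from \eqref{eq:easy}. The last sentence of the theorem is Lemma~\ref{lem:torus}.

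Suppose that $f$ satisfies the bound in (1). Apply it to $nx$, divide by $n$, and use Lemma~\ref{lem:glue} for $x$ and $-x$. This gives $|f(x)|\le c\,\|\upsilon_x\|_\infty$. So $f$ descends to a bounded functional on the rational span of the functions $\upsilon_x$. It extends by continuity to the closure of this span, which is a real subspace. By the Hahn--Banach and Riesz theorems, it is given by a signed measure of total variation at most $c$.

Suppose instead that $f$ satisfies the condition in (2). Let $T=T_{2,3}$, so that $\upsilon_T\equiv1$ and $\nu^+(-T)=0$. Then $f(T)\ge0$. Let $p/q>\max\upsilon_x$ be rational, with $q>0$. The function $\upsilon_{qx-pT}$ is negative everywhere. By Lemma~\ref{lem:glue}, $\nu^+$ vanishes on a positive multiple of $qx-pT$, so $f(x)\le(p/q)f(T)$. Hence $f(x)\le f(T)\max\upsilon_x$.

Applying this to $\pm x$ gives $|f(x)|\le f(T)\|\upsilon_x\|_\infty$. As before, $f$ is given by a measure of total variation at most $f(T)$. Its total mass is $\int\upsilon_T\,d\lambda=f(T)$, so it is nonnegative.
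\end{proof}

\begin{remark}
By Corollary~\ref{cor:rigid}, $\tau$ has exactly one extension to a homomorphism on $\Chat$ that is bounded by $\nu^+$, namely $\upsilon_x(0)$. This extension is $\tau_0$, since a generating cycle in $C\{i\le0,\,j\le s\}$ reduces to an element of $\cG(Y)\cap\cF_s$. By Theorem~\ref{thm:main} and Example~\ref{ex:237}, $\tau$ has a continuum of distinct extensions that are bounded by the genus.
\end{remark}

\end{document}
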